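\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hom}{\mathrm{Hom}_{+}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\Det}{\mathrm{Det}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\title{\bf Gurvits's Capacity Inequality and\\ Stable Homogeneous Polynomials:\\
A Proof from Inside the Orthant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p(x_1,\dots,x_n)$ be a form of degree $n$ with nonnegative coefficients which has no
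zeros in the product of the open right half-planes. Write $C_i$ for the smaller of $i$ and
the degree of $p$ in $x_i$. Gurvits proved that
\[
\frac{\partial^n p}{\partial x_1\cdots\partial x_n}(0)\ \ge\
\prod_{2\le i\le n}\Big(\frac{C_i-1}{C_i}\Big)^{C_i-1}\
\inf_{x>0}\frac{p(x)}{x_1\cdots x_n}.
\]
The van der Waerden and Schrijver bounds on permanents are special cases.

We give a shorter proof of the full inequality. The existing proofs differentiate in one
variable and then set it to zero, and most of their work goes into showing that this
operation preserves stability. We bypass that statement. No variable is set to zero, and every
derivative is taken in a strictly positive direction. What remains is the factorization of a
univariate polynomial and the AM/GM inequality.
\end{abstract}

\section{Permanents, mixed discriminants and one coefficient of a polynomial}

A nonnegative $n\times n$ matrix $A$ is \emph{doubly stochastic} when all of its line sums
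are $1$. A tuple $\mathbf A=(A_1,\dots,A_n)$ of positive semidefinite hermitian $n\times n$
matrices is \emph{doubly stochastic} when $\tr A_i=1$ for each $i$ and $A_1+\dots+A_n=I$.
The permanent $\per(A)$ and the mixed discriminant $D(\mathbf A)$ are the coefficients of
$x_1\cdots x_n$ in
\[
\Prod_A(x)=\prod_{1\le i\le n}\ \sum_{1\le j\le n}A(i,j)\,x_j
\qquad\text{and}\qquad
\Det_{\mathbf A}(x)=\det\Big(\sum_{1\le i\le n}x_iA_i\Big),
\]
respectively. Three lower bounds on these coefficients began as conjectures.

\begin{enumerate}
\item {\bf The van der Waerden bound}\\
A doubly stochastic matrix has $\per(A)\ge n!/n^n$. The question dates from 1926.
Falikman \cite{fal} and Egorychev \cite{ego} answered it in 1981.

\item {\bf The Schrijver bound}\\
If moreover $kA$ has integer entries, then $\per(A)\ge\big(\frac{k-1}{k}\big)^{(k-1)n}$.
Voorhoeve \cite{vor} treated $k=3$, Schrijver and Valiant \cite{sv} conjectured the growth rate
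for general $k$, and Schrijver \cite{schr} proved the bound in 1998.

\item {\bf The Bapat bound}\\
A doubly stochastic tuple has $D(\mathbf A)\ge n!/n^n$. This was proposed by Bapat
\cite{bapat} and proved by Gurvits \cite{gur-md}.
\end{enumerate}

\subsection{The Known Proofs (and What Can Be Removed)}\label{known}

Gurvits \cite{gur-hyp,gur} obtained all three bounds from one inequality for stable
polynomials, Theorem \ref{main} below. His induction replaces $p$ by
\begin{equation}\label{old}
q(x_1,\dots,x_{n-1})=\frac{\partial p}{\partial x_n}(x_1,\dots,x_{n-1},0).
\end{equation}
It needs a short univariate estimate, and it needs a {\bf closure theorem}: $q$ is stable
or identically zero. The proofs known to us differ mainly in how they obtain the closure theorem.

\begin{enumerate}
\item Gurvits \cite[Section 4]{gur} introduces a second, stricter notion of stability and
approximates $p$ by strictly stable polynomials. He proves the inequality
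$|p(z)|\ge|p(\re z)|$ and uses it to show that a nonzero limit of stable polynomials is stable.

\item Laurent and Schrijver \cite{ls} (see also \cite{book}) give the most concise elementary
proof that we know. They drop the approximation and keep the inequality $|p(z)|\ge|p(\re z)|$.
They then distinguish three cases for the restriction of $p$ to a complex line, and in the last
case locate the roots by Farkas' lemma.

\item Other accounts quote Hurwitz's theorem on limits of zero-free analytic functions
\cite{wagner}, \cite[Section 2.1]{lavi}, or the Hermite--Sylvester criterion \cite{cs}. From this
they deduce that specialization and differentiation each preserve stability or give zero.
\end{enumerate}

The proof below does not use the closure theorem, and so it needs none of these tools. It is
contained in Sections \ref{uni} and \ref{stab}, which take about a page. It assumes only the
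fundamental theorem of algebra and the AM/GM inequality.

\section{Homogeneous Polynomials}

We mostly keep the notation of \cite{gur}. Inequalities between vectors are coordinatewise.

\begin{definition}\leavevmode
\begin{enumerate}
\item $\Hom(n,d)$ is the set of homogeneous polynomials of degree $d$ in $x_1,\dots,x_n$ with
nonnegative coefficients. The degree of $f$ in the variable $x_i$ is $\deg_f(i)$.
\item $f\in\Hom(n,d)$ is {\bf H-Stable} if it has no zero $z\in\C^n$ with $\re z>0$.
\item The {\bf capacity} of $p\in\Hom(n,n)$ is $\Capa(p)=\inf_{x>0}p(x)/(x_1\cdots x_n)$.
\item $e_1,\dots,e_n$ is the standard basis of $\R^n$, $\partial_i=\partial/\partial x_i$,
and $\partial_vf(z)=\frac{d}{dt}f(z+tv)\big|_{t=0}$ is the derivative in the direction $v$.
\item $G(k)=\big(\frac{k-1}{k}\big)^{k-1}$ for $k\ge2$, and $G(0)=G(1)=1$.
\end{enumerate}
\end{definition}

\begin{theorem}[{Gurvits \cite[Theorem 2.4]{gur}}]\label{main}
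Suppose that $p\in\Hom(n,n)$ is H-Stable, and put $C_i=\min(i,\deg_p(i))$. Then
\[
\partial_1\cdots\partial_n\,p(0)\ \ge\ \Capa(p)\prod_{2\le i\le n}G(C_i).
\]
\end{theorem}

The sequence $G$ is nonincreasing, and the product $G(2)\cdots G(n)$ telescopes to $n!/n^n$.
This gives a bound that ignores the individual degrees.

\begin{corollary}\label{waer}
Every H-Stable $p\in\Hom(n,n)$ satisfies
$\partial_1\cdots\partial_n\,p(0)\ge\frac{n!}{n^n}\Capa(p)$.
\end{corollary}

\subsection{The Three Bounds}

We recall the standard deductions. They are not used in the proof of the theorem.

\begin{example}\leavevmode
\begin{enumerate}
\item Let $A$ be doubly stochastic. If $\re z>0$, each factor of $\Prod_A(z)$ has positive real
part, so $\Prod_A$ is H-Stable. For $x>0$ the weighted AM/GM inequality gives
$\Prod_A(x)\ge\prod_{i,j}x_j^{A(i,j)}=x_1\cdots x_n$. So $\Capa(\Prod_A)\ge1$, and Corollary
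\ref{waer} yields the van der Waerden bound.

\item If $kA$ is also integral, no column of $A$ has more than $k$ nonzero entries. Then all
$C_i\le k$, and Theorem \ref{main} yields $\per(A)\ge G(k)^n$, the Schrijver bound. For $k\le n$
it yields the better bound $\per(A)\ge\frac{k!}{k^k}\,G(k)^{n-k}$.

\item Let $\mathbf A$ be a doubly stochastic tuple. The coefficients of $\Det_{\mathbf A}$ are
nonnegative by the Cauchy--Binet formula. If $\re z>0$ and $u\neq0$, then
$\re\,u^*(\sum z_jA_j)u>0$, so $\Det_{\mathbf A}$ is H-Stable. Given $x>0$, take an orthonormal
eigenbasis $u_1,\dots,u_n$ of $\sum x_jA_j$, as in \cite{gl}. The matrix $B(i,j)=u_i^*A_ju_i$ is
doubly stochastic, and $\Det_{\mathbf A}(x)=\Prod_B(x)\ge x_1\cdots x_n$. Corollary \ref{waer}
yields the Bapat bound.
\end{enumerate}
\end{example}

\subsection{The Main Idea}

If a nonconstant polynomial $R(t)$ has all its roots in the open left half-plane, then
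$R'(0)\ne0$. One would like to apply this to $R(t)=p(z_1,\dots,z_{n-1},t)$ and conclude that the
polynomial $q$ in \eqref{old} is stable. There are two obstacles.
\begin{enumerate}
\item $R$ might vanish at $0$, because the \emph{point} $(z_1,\dots,z_{n-1},0)$ lies on the
boundary of the zero-free region.
\item $R$ might be constant, because the \emph{direction} $e_n$ lies on that boundary too.
\end{enumerate}
Handling these two possibilities is the real content of the closure theorem.

We avoid the first by keeping all $n$ variables to the end. A variable that has been used drops
out of the lower bound, but stays in the polynomial. We avoid the second by differentiating along
\[
v_i=e_i+\varepsilon(1,\dots,1)
\]
instead of $e_i$. A stable form always has full degree along $v_i$.

Full degree seems to cost us the numbers $C_i$, which count roots along $e_i$. But the
coefficients are nonnegative, so
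\begin{equation}\label{dom}
\partial_{v_i}f(x)\ \ge\ \partial_if(x)\qquad\text{for } f\in\Hom(n,d),\ x>0 .
\end{equation}
\emph{We may therefore prove stability along $v_i$ and prove the lower bound along $e_i$.}

\section{Univariate Polynomials}\label{uni}

This lemma and its proof are due to Gurvits \cite[Lemma 3.2]{gur}. We need only the case $R(0)>0$.

\begin{lemma}\label{amgm}
Let $R(t)=b\prod_{j=1}^k(1+a_jt)$ with $k\ge1$, $b>0$ and all $a_j\ge0$. If $c>0$ and
$R(t)\ge ct$ for all $t>0$, then $R'(0)\ge G(k)\,c$.
\end{lemma}

\begin{proof}
Let $a$ be the mean of the $a_j$. Then $R'(0)=kab$, and $a>0$ because $R$ is unbounded.
By AM/GM, $c\le b(1+at)^k/t$ for all $t>0$. If $k=1$, let $t\to\infty$. If $k\ge2$, take
$t=\frac{1}{(k-1)a}$, which gives $c\le kab/G(k)$.
\end{proof}

\section{Stable homogeneous polynomials}\label{stab}

\begin{lemma}\label{factor}
Let $f\in\Hom(n,d)$ be H-Stable, let $z\in\C^n$ with $\re z>0$, and let $v\in\R^n$ with $v\ge0$.
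If $m$ is the degree of $f(z+tv)$ in $t$, then
\[
f(z+tv)=f(z)\prod_{1\le j\le m}(1+a_jt),\qquad \re a_j>0 .
\]
If $z$ is real, then so are all the $a_j$.
\end{lemma}

\begin{proof}
If $\re t\ge0$ then $\re(z+tv)>0$, so $f(z+tv)\neq0$. Hence the roots $t_1,\dots,t_m$ have negative
real parts, and we take $a_j=-1/t_j$.

Now let $z$ be real, and suppose that $a_j=\alpha+\beta\sqrt{-1}$ with $\alpha,\beta$ real and
$\beta\ne0$. By homogeneity $f$ vanishes at
\[
\frac{a_j}{\beta\sqrt{-1}}\,(z+t_jv)=z+\frac{\alpha z-v}{\beta\sqrt{-1}} .
\]
This vector has real part $z>0$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
The left side is a coefficient of $p$, hence nonnegative, so we may assume $\Capa(p)>0$.
Then every variable occurs in $p$, so $C_i\ge1$ and $C_1=1$.

Fix $\varepsilon>0$ and let $v_i=e_i+\varepsilon(1,\dots,1)$. Starting from $p_n=p$ and
$c_n=\Capa(p)$, define
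\[
p_{i-1}=\partial_{v_i}p_i,\qquad c_{i-1}=G(C_i)\,c_i\qquad(i=n,\dots,1).
\]
Then $p_i\in\Hom(n,i)$. Differentiation does not raise the degree in any variable, so
$\deg_{p_i}(i)\le C_i$ for $i\ge1$. We claim that for $i=n,\dots,0$
\begin{equation}\label{claim}
p_i\ \text{ is H-Stable,}\quad\text{and}\quad
p_i(x)\ge c_i\,x_1\cdots x_i\ \text{ for all } x\in\R^n,\ x>0 .
\end{equation}
For $i=n$ this is the hypothesis together with the definition of capacity. Assume \eqref{claim}
for some $i\ge1$.

\begin{enumerate}
\item {\bf Stability, along $v_i$.} Let $\re z>0$. The coefficient of $t^i$ in $p_i(z+tv_i)$ is
$p_i(v_i)$, which is nonzero because $v_i>0$. So Lemma \ref{factor} applies with $m=i\ge1$.
Differentiating at $t=0$ gives
\[
p_{i-1}(z)=p_i(z)\,(a_1+\dots+a_i)\ne0,
\]
since the sum has positive real part.

\item {\bf The lower bound, along $e_i$.} Let $x>0$ and $R(t)=p_i(x+te_i)$. By Lemma \ref{factor},
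$R$ has the form required in Lemma \ref{amgm} with $k=C_i$; if $\deg R<C_i$, add factors with
$a_j=0$. By \eqref{claim}, $R(t)\ge c_i\,x_1\cdots x_{i-1}\,t$ for $t>0$. Hence \eqref{dom} and
Lemma \ref{amgm} give
\[
p_{i-1}(x)\ \ge\ \partial_ip_i(x)=R'(0)\ \ge\ G(C_i)\,c_i\,x_1\cdots x_{i-1}
=c_{i-1}\,x_1\cdots x_{i-1}.
\]
\end{enumerate}
This proves \eqref{claim}. For $i=0$ it is an inequality between two numbers:
\[
\partial_{v_1}\cdots\partial_{v_n}\,p\ \ge\ \Capa(p)\prod_{2\le i\le n}G(C_i).
\]
The left side is a polynomial in $\varepsilon$ with constant term
$\partial_1\cdots\partial_n\,p(0)$, and the right side does not involve $\varepsilon$.
Let $\varepsilon\to0$.
\end{proof}

\section{Comments}

\begin{enumerate}
\item The theorem, the use of capacity, the induction by differentiation and Lemma \ref{amgm}
all belong to Gurvits \cite{gur-hyp,gur}. Lemma \ref{factor} is the familiar link between
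stability and hyperbolicity, and versions of it appear in \cite{gur,ls}. Step 1 is the classical
Gauss--Lucas argument.

\item Differentiating a hyperbolic polynomial along interior vectors of its cone goes back to
G{\aa}rding \cite{gar}. Harvey and Lawson \cite[Appendix B]{hl} run Gurvits's induction with such
derivatives, on top of G{\aa}rding's theory, and reach the constant of Corollary \ref{waer}.
Theirs is the closest earlier argument that we know. An estimate made along an interior direction
sees only the total degree, so it cannot give the Schrijver bound. Our contribution is to use two
different lines in each step, joined by \eqref{dom} and by the hypothesis \eqref{claim} on the
whole open orthant. We have not seen this arrangement elsewhere.

\item A perturbation also occurs in \cite{gur}, where $p(z)$ is replaced by
$p((I+\varepsilon A)z)$ for a positive matrix $A$. That substitution raises the degree of every
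variable to $n$. It must therefore be undone at every step, and one must prove that the limiting
polynomial is stable or zero. Tilting only the derivatives leaves the degree bounds intact. Thus
$\varepsilon$ stays fixed until only a number is left, and no limit of stable polynomials is taken.

\item The cases of equality in Corollary \ref{waer} are the subject of a separate theorem,
which we do not reprove. See \cite[Section 5]{gur}, and \cite{gl} for a recent extension.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{book} M. Aigner and G. M. Ziegler, \emph{Proofs from THE BOOK}, 6th ed., Springer, 2018.

\bibitem{bapat} R. B. Bapat, Mixed discriminants of positive semidefinite matrices,
\emph{Linear Algebra Appl.} 126 (1989), 107--124.

\bibitem{cs} P. Csikv\'ari and \'A. Schweitzer, Short survey on stable polynomials, orientations
and matchings, arXiv:2006.16847.

\bibitem{ego} G. P. Egorychev, The solution of van der Waerden's problem for permanents,
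\emph{Adv. Math.} 42 (1981), 299--305.

\bibitem{fal} D. I. Falikman, Proof of the van der Waerden conjecture regarding the permanent of a
doubly stochastic matrix, \emph{Math. Notes} 29 (1981), 475--479.

\bibitem{gar} L. G{\aa}rding, An inequality for hyperbolic polynomials,
\emph{J. Math. Mech.} 8 (1959), 957--965.

\bibitem{gur-md} L. Gurvits, The van der Waerden conjecture for mixed discriminants,
\emph{Adv. Math.} 200 (2006), 435--454.

\bibitem{gur-hyp} L. Gurvits, A proof of hyperbolic van der Waerden conjecture: the right
generalization is the ultimate simplification, arXiv:math/0504397.

\bibitem{gur} L. Gurvits, Van der Waerden/Schrijver-Valiant like conjectures and stable (aka
hyperbolic) homogeneous polynomials: one theorem for all, \emph{Electron. J. Combin.} 15 (2008),
R66; arXiv:0711.3496.

\bibitem{gl} L. Gurvits and J. Leake, Unique minimizers for permanents, mixed discriminants, and
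log-concave polynomials, arXiv:2609.21083.

\bibitem{hl} F. R. Harvey and H. B. Lawson, Jr., Hyperbolic polynomials and the Dirichlet problem,
arXiv:0912.5220.

\bibitem{ls} M. Laurent and A. Schrijver, On Leonid Gurvits's proof for permanents,
\emph{Amer. Math. Monthly} 117 (2010), 903--911.

\bibitem{lavi} Y. Lavi, The Marcus--Minc transform inequality, arXiv:2609.29262.

\bibitem{schr} A. Schrijver, Counting 1-factors in regular bipartite graphs,
\emph{J. Combin. Theory Ser. B} 72 (1998), 122--135.

\bibitem{sv} A. Schrijver and W. G. Valiant, On lower bounds for permanents,
\emph{Indag. Math.} 42 (1980), 425--427.

\bibitem{vor} M. Voorhoeve, A lower bound for the permanents of certain $(0,1)$-matrices,
\emph{Indag. Math.} 41 (1979), 83--86.

\bibitem{wagner} D. G. Wagner, Multivariate stable polynomials: theory and applications,
\emph{Bull. Amer. Math. Soc.} 48 (2011), 53--84.

\end{thebibliography}

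\end{document}
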